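# Deformed Coset $W$-Algebras and the Elliptic Quantum Group $U_{q,p}(\widehat{\mathfrak g})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every simple Lie algebra $\mathfrak g$ and every level $k\ge1$ we construct currents commuting with the diagonal action of $U_q(\widehat{\mathfrak g})$ on $L\otimes M$, where $L$ is integrable of level $k$ and $M$ is a highest weight module. For generic $M$ they give all intertwiners between isotypic components. We prove that the elliptic currents of $U_{q,p}(\widehat{\mathfrak g})$ are their screening currents. For integrable $M$ we resolve each multiplicity space by a two-sided complex whose differential consists of screening operators.

## 1 Introduction

A face type elliptic quantum group can be presented by $L$-operators, by a quasi-Hopf twist, or by Drinfeld currents. For $\widehat{\mathfrak{gl}}_N$ Konno identified the first presentation with the last [K2]. The current presentation $U_{q,p}(\widehat{\mathfrak g})$ was invented for another purpose. It was meant to supply the screening currents for a deformation of the coset $\widehat{\mathfrak g}_k\oplus\widehat{\mathfrak g}_\ell\supset\widehat{\mathfrak g}_{k+\ell}$ [GKO]. The multiplicity spaces of this coset model the spaces of states of the fused face models [JMO].

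Two conjectures underlie that program. The first says that a deformed coset $W$-algebra exists and is screened by $U_{q,p}(\widehat{\mathfrak g})$. It was stated for $\mathfrak{sl}_2$ and all $k$ in [K1], and for all $\mathfrak g$ and $k=1$ in [JKOS, FKO]. The second says that the multiplicity spaces are the homology of a BRST complex of screening operators [LP, FJMOP, K1]. Free field formulas for local height probabilities rest on it.

At $q=1$, for simply laced $\mathfrak g$ and $k=1$, the coset is the principal $W$-algebra [ACL]. Deformations of principal $W$-algebras are defined by free fields [AKOS, FF2, FR]; see [FJMV, As] for further constructions. In types $A$ and $D$ their screening currents agree with the level one elliptic currents [FKO]. The deformed coset of $\mathfrak{sl}_2$ at general levels was studied by bosonization in [FJM]. The work closest to ours is that of Jimbo and Shiraishi [JS], who made the deformed Virasoro algebra act on the multiplicity spaces for $\mathfrak{sl}_2$ and $k=1$. A related formula is due to Bershtein and Gonin [BG].

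Our purpose is to treat both conjectures for all $\mathfrak g$ and all $k\ge1$. We obtain the following.

1. An explicit quantum trace gives currents on $L\otimes M$ commuting with $U_q(\widehat{\mathfrak g})$ (Proposition 3.2).
2. After a Miura transformation they commute, up to total differences, with the elliptic currents $e_j(z)$ and $f_j(z)$ (Theorems 4.3 and 4.4).
3. For generic $M$ they give all intertwiners between isotypic components. Hence the level $k$ modules of $U_{q,p}(\widehat{\mathfrak g})$ split into irreducible modules of the coset algebra (Theorem 5.2).
4. For integrable $M$ every multiplicity space has a two-sided resolution whose differential is built from the $e_j(z)$ (Theorem 6.2).

Here "deformed coset algebra" means the algebra generated by these currents. We do not give generators and relations, compute the limit $q\to1$ of individual currents, or claim irreducibility for integrable $M$. Our differential is not given in closed form, and we have not compared it with those of [LP, FJMOP].

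Several ideas come from earlier work. The trace is modelled on the central elements of [RS]. The Drinfeld coproduct as a limit of braid group twists is due to Khoroshkin and Tolstoy [KT]; see also [EKP]. The Miura transformation is a product of dynamical Weyl group operators [EV]. Screened currents were built from intertwiners of toroidal algebras in [Li]. Section 5 uses operators of the type appearing in [ABRR]. Two-sided resolutions as limits of BGG resolutions go back to Feigin and Frenkel [FF1]; see also [Ar].

Section 2 fixes conventions and Section 3 defines the currents. Section 4 treats the Miura transformation and the screening currents. Section 5 proves the generation theorem and Section 6 constructs the resolution. The appendices contain the Drinfeld coproduct and the existence of vertex operators.

## 2 The Algebras $U_q(\widehat{\mathfrak g})$ and $U_{q,p}(\widehat{\mathfrak g})$

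### 2.1 Notations

Let $I$ and $\hat I=I\cup\{0\}$ index the simple roots of $\mathfrak g$ and of its untwisted affinization. Long roots have square length 2. A weight of level $k$ is written $\nu=\bar\nu+k\Lambda_0+(\deg\nu)\delta$. The Weyl vector $\rho$ has level $g$, the dual Coxeter number.

For $w$ in the affine Weyl group $W$ let $|w|$ be its length and $w\cdot\lambda=w(\lambda+\rho)-\rho$. For a coweight $\omega$ the translation $t_\omega$ acts on level zero weights by $\beta\mapsto\beta-(\beta,\omega)\delta$. We write $\omega\gg0$ if all $(\alpha_j,\omega)$, $j\in I$, are large.

Let $q=e^\hbar\in\mathbb C$ be transcendental and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The algebra $U=U_q'(\widehat{\mathfrak g})$ has generators $E_i,F_i,K_i^{\pm1}$ and coproduct
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
The element $K_i$ acts on weight $\nu$ by $q^{(\alpha_i,\nu)}$, and $C=K_\delta$ is central. The $E_i$ generate $U^+$ and the $F_i$ generate $U^-$.

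Let $M_\lambda$ be the Verma module with highest vector $v_\lambda$, and $L(\lambda)$ its simple quotient. For a weight module $Y$ put
$$\widehat Y=\prod_\nu Y_\nu,\qquad H(Y)=Y\Big/\sum_iF_iY .$$
If $Y$ is a direct sum of simple highest weight modules, $H(Y)_\mu$ is the multiplicity space of $L(\mu)$. The map $y\mapsto y\otimes v_\lambda$ identifies $Y$ with $H(Y\otimes M_\lambda)$.

Finite dimensional modules are of type 1. The module $V_a$ is the pull-back of $V$ by $y\mapsto a^{\deg y}y$. The affinization is $V_{\rm aff}=V[\tau^{\pm1}]$, with $\tau$ of weight $\delta$. If $V$ is simple, $v_0$ and $v_0^*$ denote its highest vector and covector.

Throughout, $L$ is a simple integrable highest weight module of level $k\ge1$, with integral degrees. For $\ell\in\mathbb C$ put
$$p^*=q^{2(\ell+g)},\qquad p=q^{2(k+\ell+g)},\qquad s=q^kp^*=q^{-k}p .$$
We assume that $p$ and $p^*$ are not roots of unity. "Generic" means outside countably many hypersurfaces in the coordinates $q^{(\lambda,\cdot)}$.

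### 2.2 The elliptic currents

Let $\mathsf B_i$ be Lusztig's operator $T''_{i,1}$ [Lu], acting on $U$ and on integrable modules. Write $\mathsf B_\omega=\mathsf B_{t_\omega}$. When it acts on a module, $\omega$ is taken in the coroot lattice.

By [B1], for fundamental coweights $\omega_j$ and signs $o(j)$, the Drinfeld generators are
$$x^+_{j,n}=o(j)^n\mathsf B_{\omega_j}^{-n}E_j,\qquad x^-_{j,n}=o(j)^n\mathsf B_{\omega_j}^{n}F_j .$$
We normalize the Heisenberg generators $a_{j,n}$ by
$$[x^+_{i,m},x^-_{j,n}]=\delta_{ij}\frac{C^m\psi_{j,m+n}-C^{-m}\varphi_{j,m+n}}{q_j-q_j^{-1}},\tag{2.1}$$
$$\psi_j(z)=K_j\exp\sum_{n>0}a_{j,n}z^{-n},\qquad \varphi_j(z)=K_j^{-1}\exp\Big(-\sum_{n>0}a_{j,-n}z^{n}\Big).$$
All currents are expanded as $y(z)=\sum y_nz^{-n}$. The automorphism $\mathsf B_{\omega_i}$ fixes all $a_{j,n}$, and fixes $x^\pm_{j,n}$ for $j\ne i$.

Let $U_D^\pm$ be generated by the $x^\pm_{j,n}$, and $U_D^0$ by the $a_{j,n}$ and $K_i^{\pm1}$. Then $U\cong U_D^-\otimes U_D^0\otimes U_D^+$.

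The elliptic currents on $L$ are $e_j(z)=u_j^+(z)x_j^+(z)$ and $f_j(z)=x_j^-(z)u_j^-(z)$, where
$$u_j^+(z)=\exp\Big(-\sum_{n>0}\frac{s^n}{1-p^{*n}}a_{j,-n}z^n\Big),\qquad u_j^-(z)=\exp\sum_{n>0}\frac{p^n}{1-p^n}a_{j,n}z^{-n}.\tag{2.2}$$
Take one copy of $L$ for each $\lambda$ in a coset of the finite root lattice. Let $e_j$ shift $\lambda$ by $-\alpha_j$ and let $f_j$ preserve $\lambda$. This is the level $k$ module of $U_{q,p}(\widehat{\mathfrak g})$ of [JKOS, FKO], with dynamical parameter $P=\bar\lambda+\bar\rho$. The joint eigenspaces of $P$ and $P+h$ are the *sectors* $L[\gamma]=\bigoplus_{\bar\nu=\gamma}L_\nu$.

### 2.3 Intertwiners

Let
$$\Theta=\sum_\beta\Theta_\beta=1+\sum_i(q_i-q_i^{-1})F_i\otimes E_i+\cdots,\qquad \Theta_\beta\in U^-_{-\beta}\otimes U^+_\beta,$$
be the inverse of Lusztig's quasi-$R$-matrix. The braiding $\sigma$ is $\Theta$, followed by multiplication by $q^{(\nu,\nu')}$ on weight $\nu\otimes\nu'$, followed by the flip.

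Let $Y$ be a highest weight module, or a tensor product of such, of level $k$. Specializing $\tau$ gives isomorphisms
$$\sigma:V_a\otimes Y\to Y\otimes V_{aq^{-k}},\qquad \sigma:\widehat Y\otimes V_a\to V_{aq^{-k}}\otimes\widehat Y,\tag{2.3}$$
in which only finite parts of weights enter the scalar factor.

**Lemma 2.1.** *Let $V,V'$ be finite dimensional and $L'$ a simple highest weight module. The $U$-maps $V\otimes L\to\widehat L'\otimes V'$ are the solutions of a finite linear system. Its coefficients are polynomial in the matrices of the generators on $V$ and $V'$.*

*Proof.* Move the $F_i$ from the source to the target, and then the $E_i$ from the target to the source. This expresses every matrix element linearly through the one between highest weight vectors, which lies in $\mathrm{Hom}(V,V')$. The intertwining relations become linear equations on that element, and finitely many suffice by Noetherianity. ∎

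So these spaces commute with field extension, and their dimension is upper semicontinuous in families. The next lemma is proved in Appendix B.

**Lemma 2.2.** *Let $Z$ be a fundamental module, or a generic tensor product containing one fundamental module for each $j\in I$. There are a simple integrable module $L'$ of level $k$ and nonzero $U$-maps $\Phi:L\to\widehat L'\otimes Z$ and $\Psi:Z\otimes L'\to\widehat L$.*

## 3 The Coset Currents

**Definition 3.1.** An *admissible pair* is a finite dimensional module $V$ together with a $U$-map $\Xi:V\otimes L\to\widehat L\otimes V_s$. Let $M$ be a highest weight module of level $\ell$, and $X=L\otimes M$. Form the composite
$$\mathcal A:\ V\otimes L\otimes M\xrightarrow{\Xi\otimes1}\widehat L\otimes V_s\otimes M\xrightarrow{1\otimes\sigma}\widehat X\otimes V_{sq^{-\ell}}\xrightarrow{\ \sigma\ }V_{q^{2g}}\otimes\widehat X .$$
The *coset current* is $\mathsf T_\Xi=\mathrm{tr}_V(q^{2\bar\rho}\mathcal A)$. Its *modes* $\mathsf T_{\Xi,n}$ are its components of weight $n\delta$.

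Each mode is a finite sum on each vector. Direct sums of pairs give sums of currents. Let $D$ act on $V_\mu\otimes L_\nu$ by $q^{(2\lambda+2\rho+\nu,\,\mu)}$.

**Proposition 3.2.** *The modes commute with $U$ and are natural in $M$. On $H(L\otimes M_\lambda)\cong L$ the current acts by*
$$\mathsf T^0_\Xi(\lambda)=\mathrm{tr}_V(\Xi D).\tag{3.1}$$

*Proof.* The square of the antipode is $\mathrm{Ad}\,q^{-2\rho}$. So $q^{2\bar\rho}$ identifies $V_{q^{2g}}$ with the double dual of $V$ formed with the inverse antipode. Thus $\mathsf T_\Xi$ is the composite of $\mathcal A$ with a coevaluation and an evaluation, which are $U$-maps. Naturality follows from that of $\sigma$.

On $V_\mu\otimes v_\lambda$ the first braiding contributes only the factor $q^{(\lambda,\mu)}$. In the second braiding the terms $\Theta_\beta$ with $\beta\neq0$ vanish in $H(X)$, which leaves $q^{(\lambda+\nu,\mu)}$. Here we used that the trace preserves finite weights. Together with $q^{2\bar\rho}$ this gives $D$. ∎

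The same proof works for the subalgebra $U_i$ generated by $E_i,F_i$ and all $K_j^{\pm1}$. One replaces $\Theta$ by $\mathcal F_i=\sum_n\Theta_{n\alpha_i}$ and takes a $U_i$-module $M$. Formula (3.1) is unchanged.

**Definition 3.3.** The *deformed coset algebra* $\mathcal W$ is generated by the modes of all $\mathsf T^0_\Xi(\lambda)$, regarded as Laurent polynomial functions of $q^{\bar\lambda}$.

For every highest weight module $M$ of level $\ell$, the space $H(L\otimes M)$ is a quotient of some $H(L\otimes M_\lambda)$. It is therefore a $\mathcal W$-module.

## 4 The Miura Transformation

### 4.1 Twisting by the braid group

Complete $U\otimes U$ by allowing series in which the weight $\beta$ of the second factor runs through finitely many translates of the positive cone. Such series act on $V\otimes L$ and on $\widehat L\otimes V$.

By [Lu, 5.3.4], $(\mathsf B_i^{-1}\otimes\mathsf B_i^{-1})\Delta(\mathsf B_i)=\mathcal F_i$. Hence $\mathcal F_w=(\mathsf B_w^{-1}\otimes\mathsf B_w^{-1})\Delta(\mathsf B_w)$ is such a series. It is a product of factors indexed by the positive roots which $w$ makes negative. The following known result [KT, EKP] is proved in our conventions in Appendix A.

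**Proposition 4.1.** *For $\omega\gg0$ the $\mathcal F_{t_\omega}$ converge to a series $\mathcal F$. The series $\mathcal F\mathcal F_{t_\omega}^{-1}-1$ involves only weights with $\deg\beta\ge\min_j(\alpha_j,\omega)$. With $C_1=C\otimes1$ and $C_2=1\otimes C$, the map $\Gamma(y)=\mathcal F\Delta(y)\mathcal F^{-1}$ satisfies*
$$\begin{aligned}
\Gamma x_j^+(z)&=x_j^+(z)\otimes1+\varphi_j(C_1z)\otimes x_j^+(C_1z),\\
\Gamma x_j^-(z)&=x_j^-(C_2z)\otimes\psi_j(z)+1\otimes x_j^-(z),\\
\Gamma a_{j,n}&=a_{j,n}\otimes C^{-|n|}+1\otimes a_{j,n}.
\end{aligned}$$

Put $\Xi^\infty=\mathcal F\,\Xi\,\mathcal F^{-1}$, and define the *Miura transform* by
$$\mathsf T^\infty_\Xi(\lambda)=\mathrm{tr}_V(\Xi^\infty D).$$

An intertwiner commutes with $\Delta(\mathsf B_w)$. Therefore
$$\mathcal F_w\,\Xi\,\mathcal F_w^{-1}=(\mathsf B_w^{-1}\otimes\mathsf B_w^{-1})\,\Xi\,(\mathsf B_w\otimes\mathsf B_w).\tag{4.1}$$
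On the $\mu$-weight space, the actions of $\mathsf B_w$ on $V_s$ and on $V$ differ by the factor $s^{\deg w\mu}$. Since $s=q^{(2\lambda+2\rho+\nu,\delta)}$, taking the trace of (4.1) gives
$$\mathsf T^w_\Xi(\lambda):=\mathrm{tr}_V(\mathcal F_w\Xi\mathcal F_w^{-1}D)=\mathsf B_w^{-1}\,\mathsf T^0_\Xi(w\cdot\lambda)\,\mathsf B_w .\tag{4.2}$$
The factor $\mathcal F\mathcal F_{t_\omega}^{-1}$ raises $L$ on the source of $\Xi$ and lowers it on the target. So by Proposition 4.1,
$$\mathsf T_\Xi^{t_\omega}(\lambda)=\mathsf T_\Xi^\infty(\lambda)\quad\text{between any given weight spaces, for }\omega\gg0,\tag{4.3}$$
uniformly in $\Xi$ and $\lambda$.

### 4.2 The gauge transformation

**Lemma 4.2.** *For $i\in\hat I$ there is a weight preserving automorphism $G_i(\lambda)$ of $L$, rational in $q^{(\lambda,\alpha_i)}$, such that*
$$G_i(\lambda)\,\mathsf T^0_\Xi(\lambda)=\mathsf T_\Xi^{s_i}(\lambda)\,G_i(\lambda)\quad\text{for all }\Xi .$$
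*It is the identity on $L_\nu$ whenever $E_iL_\nu=0$.*

*Proof.* We follow [EV] and work over $U_i$. Let $Y$ be a finite dimensional summand of $L$, and let $n=(\lambda,\alpha_i^\vee)$ be a large integer. Then $Y\otimes M_\lambda$ is a direct sum of Verma modules. The sum of their maximal submodules is $Y\otimes M_{s_i\cdot\lambda}$.

Applying $F_i^{\,n+(\nu,\alpha_i^\vee)+1}$ to highest vectors of weight $\lambda+\nu$ gives an isomorphism of multiplicity spaces $A:Y_\nu\to Y_{s_i\nu}$. By the $U_i$-version of Proposition 3.2 it intertwines $\mathsf T^0_\Xi(\lambda)$ with $\mathsf T^0_\Xi(s_i\cdot\lambda)$. The $q$-binomial formula for $\Delta(F_i^m)$ shows that $A$ is rational in $q_i^n$. The weights used are Zariski dense at level $\ell$, so the intertwining relation holds identically.

Put $G_i=\mathsf B_i^{-1}A$. It is a scalar on each weight space of each simple summand. If $E_iL_\nu=0$, this scalar depends only on $(\nu,\alpha_i)$ and $\lambda$. The currents preserve $(\nu,\alpha_i)$, so we may divide by this function. ∎

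**Theorem 4.3.** *Fix $\ell$. For generic $\bar\lambda$ there is a weight preserving automorphism $G(\lambda)$ of $L$ with*
$$G(\lambda)\,\mathsf T_\Xi^0(\lambda)\,G(\lambda)^{-1}=\mathsf T^\infty_\Xi(\lambda)\quad\text{for all }\Xi .$$
*Hence $\mathsf T^0_\Xi\mapsto\mathsf T_\Xi^\infty$ is a faithful realization of $\mathcal W$.*

*Proof.* Put $G_1=1$ for the identity of $W$, and for $|s_iw|>|w|$ put
$$G_{s_iw}=\mathsf B_w^{-1}G_i(w\cdot\lambda)\mathsf B_w\,G_w .$$
By (4.2) and Lemma 4.2, $G_w$ conjugates $\mathsf T^0_\Xi$ to $\mathsf T^w_\Xi$. The new factor is the identity on $L_\nu$ unless $\nu+w^{-1}\alpha_i$ is a weight.

Follow a periodic reduced word for the powers of one strictly dominant translation. The roots $w^{-1}\alpha_i$ are positive and distinct, so $G_w$ stabilizes on each $L_\nu$. Now apply (4.3). The last assertion follows by Zariski density. ∎

### 4.3 The screening currents

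**Theorem 4.4.** *For every admissible pair there are operator valued series $\Upsilon_j^\pm(z)$ such that, on $L_\nu$,*
$$\begin{aligned}
e_j(z)\,\mathsf T^\infty_\Xi(\lambda)-\mathsf T^\infty_\Xi(\lambda-\alpha_j)\,e_j(z)&=q^{-2(\lambda,\alpha_j)}\Upsilon_j^+(z)-\Upsilon_j^+(z/p^*),\\
f_j(z)\,\mathsf T^\infty_\Xi(\lambda)-\mathsf T^\infty_\Xi(\lambda)\,f_j(z)&=q^{2(\lambda+\nu,\alpha_j)}\Upsilon_j^-(pz)-\Upsilon_j^-(z).
\end{aligned}$$
*Thus $e_{j,m}$ intertwines $\mathcal W$ when $q^{2(\lambda,\alpha_j)}p^{*m}=1$, and $f_{j,m}$ does so when $q^{2(\lambda+\nu,\alpha_j)}=p^m$.*

*Proof.* Drop the index $j$, write $\Xi$ for $\Xi^\infty$ and $C=q^k$, and mark operators on $V$ by a superscript. Since $\Xi$ intertwines $\Gamma$,
$$x^+(z)\Xi+\varphi(Cz)x^{+V}(z/p^*)\Xi=\Xi\,x^{+V}(z)+\Xi\,\varphi^V(z)x^+(z),\tag{4.4}$$
$$x^-(z)\psi^V(z/s)\Xi+x^{-V}(z/s)\Xi=\Xi\,x^{-V}(Cz)\psi(z)+\Xi\,x^-(z),\tag{4.5}$$
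$$(a_n+s^na_n^V)\,\Xi=\Xi\,(a_n+C^{-|n|}a^V_n).\tag{4.6}$$
Let $v^\pm(z)$ be the series (2.2) with $a^V$ in place of $a$. Regard $D=q^{2\bar\lambda+2\bar\rho+\bar\nu}$ as an operator on $V$, and put $D'=D(K^V)^{-1}$.

From (2.2) and (4.6),
$$u^+(z)\varphi(Cz)=K^{-1}u^+(z/p^*),\qquad u^+(z)\,\Xi\,\varphi^V(z)=v^+(z/s)^{-1}\,\Xi\,v^+(z/s)(K^V)^{-1}u^+(z).$$
Multiply (4.4) on the left by $u^+(z)$ and take the trace against $D$. The conjugation by $v^+$ disappears. With $\Upsilon(z)=u^+(z)\,\mathrm{tr}(Dx^{+V}(z)\Xi)$ we get
$$e(z)\,\mathrm{tr}(D\Xi)-\mathrm{tr}(D'\Xi)\,e(z)=q^{-(2\lambda+2\rho+\nu,\alpha)}\Upsilon(z)-q^{-(\nu+\alpha,\alpha)}\Upsilon(z/p^*).$$
On weight $\nu+\alpha$ the operator $D'$ corresponds to the parameter $\lambda-\alpha$. Since $2(\rho,\alpha)=(\alpha,\alpha)$, this is the first formula.

Similarly,
$$\psi(z)u^-(z)=Ku^-(pz),\qquad \psi^V(z/s)\,\Xi\,u^-(z)=u^-(z)K^Vv^-(Cz)\,\Xi\,v^-(Cz)^{-1}.$$
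Multiply (4.5) on the right by $u^-(z)$ and take the trace against $D'$. On weight $\nu-\alpha$ the operator $D'$ corresponds to the parameter $\lambda$. Since $Cz=pz/s$, we obtain the second formula with
$$\Upsilon^-(z)=\mathrm{tr}(D'x^{-V}(z/s)\Xi)\,u^-(z).$$
All products are defined on matrix elements, because $u^+$ only lowers the degree and $u^-$ only raises it. ∎

The algebra is nontrivial at every level $\ell$.

**Proposition 4.5.** *For every fundamental $V$ there is an admissible $\Xi\ne0$, and $\mathsf T_\Xi^\infty$ is not a scalar.*

*Proof.* With $\Phi,\Psi$ from Lemma 2.2, the composite $(\Psi\otimes1)(1\otimes\Phi)$ is an intertwiner over $\mathbb C((s))$. It is nonzero, since the components of the image of $\Phi$ span $L'$. By Lemma 2.1 a nonzero $\Xi$ exists for every $s$.

Suppose $v_0^*\Xi^\infty v_0=0$. By (4.4), the covectors killing $\Xi^\infty v_0$ are stable under $U_D^+$, so $\Xi^\infty v_0=0$. By (4.5), the vectors of $V$ killed by $\Xi^\infty$ are stable under $U_D^-$, so $\Xi=0$.

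Hence the leading coefficient $v_0^*\Xi^\infty v_0$ of $\mathsf T^\infty_\Xi$ in $q^{\bar\lambda}$ is nonzero. By (4.6) it does not commute with all $a_{j,1}$, because $p\neq1$. ∎

## 5 Generation of the Commutant

Take the generic tensor product $Z$ of Lemma 2.2, with $L',\Phi,\Psi$ as there. The module $Z$ is simple, and its Drinfeld polynomials have degree one. Let $z_0$ be its highest vector. Fix a finite weight $\gamma$ of $L$ and put
$$\mathcal H=\bigoplus_\eta\mathcal H_\eta,\qquad \mathcal H_\eta=L'_\eta\otimes Z_{\gamma-\bar\eta},$$
with projectors $P_\eta$.

Suppressing the flip, let $R_+$ be the first map of (2.3) and $R_-$ the inverse of the second. Both are triangular with nonzero scalar diagonal blocks. The matrix $R_+$ raises $\eta$ and $R_-$ lowers it.

### 5.1 The blocks of the braiding

**Lemma 5.1.** *The blocks $P_\eta R_\pm P_{\eta'}$ generate the algebra of all finite block matrices on $\mathcal H$.*

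*Proof.* Consider all $\gamma$ at once. The algebra $\mathcal N$ in question is generated by the projectors and the blocks of $\Theta$ and $\Theta^{21}$.

By (4.1), conjugating $R_\pm$ by $\mathsf B_i^{-1}\otimes\mathsf B_i^{-1}$ multiplies it on both sides by series in $F_i^n\otimes E_i^n$ or $E_i^n\otimes F_i^n$. The same then holds for $\mathsf B_i\otimes\mathsf B_i$. So $\mathcal N$ is stable under the braid group. It contains the blocks of $E_i\otimes F_i$ and $F_i\otimes E_i$, hence those of all $x^\pm_{j,n}\otimes x^\mp_{j,-n}$.

By Burnside's theorem it suffices to show that $\phi(\mathcal Ny)\ne0$ for nonzero $y\in\mathcal H_\eta$ and $\phi\in\mathcal H_{\eta'}^*$.

For $n\gg0$ the operator $x^+_{j,n}$ kills $L'_\eta$. So by (2.1), $x^-_{j,-n}$ is injective on $L'_\eta$. If $y\notin L'\otimes z_0$, then $(1\otimes x^+_{j,n})y\ne0$ for some $j$ and $n$. This then holds for infinitely many $n>0$, since on $Z$ the shift $x^+_{j,n}\mapsto x^+_{j,n+1}$ is an invertible operator on a finite dimensional span. Thus some $(x^-_{j,-n}\otimes x^+_{j,n})y$ is nonzero. Repeating this, we may assume $y=v\otimes z_0$. Dually, we may assume $\phi=\phi_0\otimes z_0^*$.

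The weight space of $Z$ containing $F_jz_0$ is a line. Every $x^-_{j,n}$ maps $z_0$ onto it, and every $x^+_{j,m}$ maps it onto $\mathbb Cz_0$. Hence $\mathcal N$ induces all the operators $x^-_{j,m}x^+_{j,n}$ on $L'\otimes z_0$.

Since $L'$ is simple, some series
$$\phi_0\big(x^{\epsilon_1}_{j_1}(z_1)\cdots x^{\epsilon_N}_{j_N}(z_N)v\big)$$
is nonzero. For each $j$ it contains equally many $x_j^+$ and $x_j^-$. By the Drinfeld relations, two currents commute after the two sides are multiplied by nonzero polynomials. Each ordering gives an element of a field of iterated Laurent series. So the series is nonzero in every ordering, in particular as a product of pairs $x_j^-x_j^+$. ∎

### 5.2 Spiral currents

**Theorem 5.2.** *Let $\lambda$, including its level, be generic. If $\bar\nu=\bar\nu'$, every linear map $L_\nu\to L_{\nu'}$ is a component of some $\mathsf T^0_\Xi(\lambda)$, and of some $\mathsf T^\infty_\Xi(\lambda)$. Consequently:*

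1. *every sector $L[\gamma]$ is an irreducible graded $\mathcal W$-module;*
2. *every intertwiner between two isotypic components of the graded module $L\otimes M_\lambda$ is a component of a coset current.*

*Proof.* For generic $\lambda$ the Casimir operator shows that $L\otimes M_\lambda=\bigoplus_\nu M_{\lambda+\nu}\otimes L_\nu$, with simple Verma modules. So (1) and (2) follow from the first assertion. By Theorem 4.3 it suffices to treat $\mathsf T^0$.

The component in $\mathrm{Hom}(L_\nu,L_{\nu'})$ depends on $\lambda$ only through the point $(D,s)$ of an algebraic torus. It is enough to find admissible pairs over $\mathbb C(s)$ whose components span this space at one point with values in $\mathbb F=\mathbb C((t))$. A determinant is then a nonzero rational function of $(D,s)$.

Choose an additive integer valued function $\kappa$ on the level zero weight lattice. We require it to be positive on all $\alpha_i$ and injective on the weights of $Z_{\rm aff}$. Let $D$ act on weight $\mu$ by $t^{\kappa(\mu)}$, and let $s=t^{\kappa(\delta)}$. Take $\gamma=\bar\nu$ and put
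$$\kappa_\eta=\kappa(\nu-\eta),\qquad \mathsf D=\sum_\eta t^{\kappa_\eta}P_\eta .$$
The $\kappa_\eta$ are distinct and tend to $+\infty$. Let $\mathcal S\subset\mathrm{Hom}(L_\nu,L_{\nu'})\otimes\mathbb F$ be the span of the components of the currents defined over $\mathbb C(s)$.

*Step 1.* Given signs $\epsilon_1,\dots,\epsilon_n$, put
$$b_0=1,\qquad b_i=b_{i-1}sq^{\epsilon_ik},\qquad V=Z_{b_0}\otimes\cdots\otimes Z_{b_n}.$$
Define $\Xi$ in three stages. Emit $Z_{b_ns}$ by $\Phi$. Carry $Z_{b_n},\dots,Z_{b_1}$ across $L'$ by $R_{\epsilon_n},\dots,R_{\epsilon_1}$. Absorb $Z_{b_0}$ by $\Psi$. The target is $\widehat L\otimes V_s$.

Replacing $Z$ by $Z_b$ conjugates each of these maps by $b^{-d}$, where $d$ is the degree operator. So the sums over intermediate states converge $t$-adically. By Lemma 2.1, $\Xi$ is an $\mathbb F$-linear combination of intertwiners defined over $\mathbb C(s)$.

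The trace over $V$ joins each outgoing copy of $Z$ to the next incoming one. Absorb $q^{\mp kd}$ into $R_\pm$, which only rescales blocks. Up to a nonzero scalar the component of $\mathsf T^0_\Xi$ is then
$$\Psi\,A_{\epsilon_1}\cdots A_{\epsilon_n}\,\mathsf D\,\Phi,\qquad A_\pm=\mathsf DR_\pm .$$
The $A_\pm$ are bounded operators on the $t$-adic completion of $\mathcal H\otimes\mathbb F$. Let $\mathcal B$ be the closed algebra they generate. The space $\mathcal S$ is finite dimensional, hence closed, so it contains $\Psi\mathcal B\mathsf D\Phi$.

*Step 2.* The matrix $A_-$ is triangular with eigenvalues $c_\eta t^{\kappa_\eta}$, where $c_\eta\in\mathbb C^\times$. It is diagonalized by a unipotent triangular matrix $J$, determined by
$$J_{\eta'\eta}\,\big(c_\eta t^{\kappa_\eta}-c_{\eta'}t^{\kappa_{\eta'}}\big)=t^{\kappa_{\eta'}}\sum_{\eta''\ne\eta'}(R_-)_{\eta'\eta''}J_{\eta''\eta}.$$
By induction $J_{\eta'\eta}$ is divisible by $t^{\kappa_{\eta'}-\kappa_\eta}$. So the spectral projector $\widetilde P_\eta=JP_\eta J^{-1}$ is congruent to $P_\eta$ modulo $t$.

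These projectors lie in $\mathcal B$. The first is a limit of normalized powers of $A_-$; subtract its contribution and continue. Also
$$\widetilde P_\eta\mathsf D=c_\eta t^{\kappa_\eta}\widetilde P_\eta R_-^{-1},\tag{5.1}$$
where $\widetilde P_\eta$ has only finitely many nonzero columns.

The same argument applies to the transpose of $R_+\mathsf D=R_+A_+R_+^{-1}$. So the spectral projectors of $A_+$ lie in $\mathcal B$ and are congruent to $R_+^{-1}P_\eta R_+$.

Let $\mathcal B_0$ be the reduction modulo $t$ of the unit ball of $\mathcal B$. It contains $P_\eta$ and $R_+^{-1}P_\eta R_+$. By (5.1) applied to $\widetilde P_\eta A_+$, it contains $P_\eta R_-^{-1}R_+$. Hence it contains $R_+^{-1}P_\eta$, and then $P_\eta R_-^{-1}P_{\eta'}$. By triangularity it contains all blocks of $R_\pm$. By Lemma 5.1 it contains all finite block matrices.

*Step 3.* By (5.1), the reduction of $\mathcal S$ contains $\Psi BR_-^{-1}\Phi$ for every finite block matrix $B$. Since $L$ is simple, $\Phi$ is injective on $L_\nu$ and $\Psi$ maps $\mathcal H$ onto $L_{\nu'}$. These operators therefore span $\mathrm{Hom}(L_\nu,L_{\nu'})$, and $\mathcal S$ is the whole space. ∎

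## 6 The BRST Resolution

### 6.1 Singular vectors are screening operators

Let $\mathcal J^+\subset U_D^+$ be spanned by the homogeneous elements of nonzero finite weight and degree $\ge0$. Define $\mathcal J^-\subset U_D^-$ in the same way with degree $\le0$. We use two consequences of the convex PBW bases [B1, B2].

- The components of $\mathcal F^{\pm1}-1$ lie in $\mathcal J^-\otimes\mathcal J^+$.
- A homogeneous element of $U^-$ lies in $\mathcal J^-U+\mathbb C[a_{j,-n},C^{\pm1}]_{n>0}\,U_D^+K$, where the monomial $K$ in the $K_j^{\pm1}$ depends only on its weight.

Let $M_{\eta'}\to M_\eta$ be a homomorphism of Verma modules of level $\ell$. In $H(Y\otimes M)$ we have $y\otimes F_im=-F_iy\otimes K_i^{-1}m$. So the induced map on $H(Y\otimes\,\cdot\,)\cong Y$ is the action of a homogeneous element $\vartheta\in U^-$, independent of $Y$.

**Proposition 6.1.** *Suppose $\mathcal J^+L_\nu=0$ and $L_{\nu'}\cap\mathcal J^-L=0$. Then $\vartheta:L_\nu\to L_{\nu'}$ is a linear combination of monomials in the $e_{j,m}$. Its coefficients depend on $\nu$ only through $\bar\nu$.*

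*Proof.* Let $Y$ be the universal module generated by a vector $y_0$ of weight $\nu$ with $\mathcal J^+y_0=0$. Put $\overline U=U_D^+/U_D^+\mathcal J^+$. By the triangular decomposition, $\overline U[a]$ embeds in $Y/\mathcal J^-Y$, where $a=(a_{j,-n})_{n>0}$. The class of $\vartheta y_0$ is a polynomial $\vartheta(a)\in\overline U[a]$. We may assume that it is nonzero.

Let $V$ be simple and finite dimensional. For any weight module $X$, the map
$$x\otimes v\mapsto q^{(\mu,\,\xi+2\rho)}\,v\otimes x$$
induces an isomorphism $H(X\otimes V_{\rm aff})\to H(V_{\rm aff}\otimes X)$. Here $\mu$ is the weight of $v$ and $\xi$ is the total weight. This is checked directly on $F_i(x\otimes v)$.

Composing with $\sigma$ gives a map $H(Y\otimes V_{\rm aff}\otimes M)\to H(V_{\rm aff}\otimes Y\otimes M)$, natural in $M$. For $M=M_\eta$ it is
$$y\otimes v\mapsto q^{(\mu,\,\eta+\xi+2\rho)}\,v\otimes y .$$
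On $v=v_0\tau^n$ the scalar is a constant times $s^n$. Naturality therefore gives, with $c\ne0$,
$$v_0^*\,\Delta(\vartheta)(y_0\otimes v_0)\big|_{\tau\to s\tau}=c\;v_0^*\,\Delta(\vartheta)(v_0\otimes y_0).\tag{6.1}$$

Reduce (6.1) modulo $\mathcal J^-Y$. We may replace $\Delta$ by $\Gamma$ on both sides. Indeed, $\mathcal F$ fixes $y_0\otimes v_0$ and $v_0\otimes y_0$. On the left side $\mathcal F^{-1}\equiv1$, and on the right side $v_0^*\mathcal F^{-1}=v_0^*$. By Proposition 4.1, the part of $\vartheta$ in $\mathcal J^-U$ contributes nothing.

Let $\chi_{j,n}$ be the eigenvalue of $a_{j,-n}$ on $v_0$, including the factor $\tau^{-n}$. For scalars $\zeta=(\zeta_{j,n})$, let $\pi(\zeta)$ be the automorphism of $\overline U$ induced by
$$x^+_j(z)\mapsto\exp\Big(\sum_{n>0}\zeta_{j,n}z^n\Big)x_j^+(z).$$
It is polynomial in $\zeta$, since elements of degree $\geq0$ and nonzero finite weight vanish in $\overline U$. By Proposition 4.1, (6.1) becomes
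$$\vartheta(a_{j,-n}+s^{-n}\chi_{j,n})=c'\,\pi(-\chi)\,\vartheta(a_{j,-n}+q^{-kn}\chi_{j,n}).$$
The coefficient of $\tau^0$ shows that $c'=1$.

Up to nonzero factors, the $\chi_{j,n}$ are power sums of the roots of the Drinfeld polynomials of $V$. These are Zariski dense, so the identity holds for all $\chi$. Setting $a_{j,-n}=-q^{-kn}\chi_{j,n}$ gives
$$\vartheta(a)=\pi(\zeta)\,\vartheta(0),\qquad \zeta_{j,n}=\frac{a_{j,-n}}{q^{-kn}-s^{-n}}=-\frac{s^n}{1-p^{*n}}\,a_{j,-n}.$$
This is the exponent of $u_j^+$ in (2.2). Hence $\vartheta y_0$ is a combination of coefficients of series
$$u^+_{j_1}(z_1)\cdots u^+_{j_N}(z_N)\,x^+_{j_1}(z_1)\cdots x^+_{j_N}(z_N)\,y_0 .$$
This product equals $e_{j_1}(z_1)\cdots e_{j_N}(z_N)$ times a power series in the $z_b/z_a$ with $a<b$. On $L_\nu$ each coefficient is a finite sum of monomials in the $e_{j,m}$. Finally, map $y_0$ to an arbitrary vector of $L_\nu$. ∎

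### 6.2 The resolution

Let $\lambda$ and $\mu$ be dominant integral weights of levels $\ell$ and $k+\ell$. The multiplicity space
$$\mathcal M_{\lambda,\mu}=\bigoplus_{n\in\mathbb Z}H(L\otimes L(\lambda))_{\mu+n\delta}$$
is a $\mathcal W$-module. For $w\in W$ let
$$\mathcal C_w=\bigoplus_{n\in\mathbb Z}L_{\mu+n\delta-w\cdot\lambda}$$
be the sector on which $\mathcal W$ acts by $\mathsf T^\infty(w\cdot\lambda)$. The semi-infinite length is $|w|_\infty=|t_\omega w|-|t_\omega|$ for $\omega\gg0$. Put $\mathcal C_i=\bigoplus_{|w|_\infty=i}\mathcal C_w$.

**Theorem 6.2.** *There is a complex of graded $\mathcal W$-modules*
$$\cdots\xrightarrow{\ \partial\ }\mathcal C_1\xrightarrow{\ \partial\ }\mathcal C_0\xrightarrow{\ \partial\ }\mathcal C_{-1}\xrightarrow{\ \partial\ }\cdots$$
*whose homology is $\mathcal M_{\lambda,\mu}$ in degree $0$ and vanishes in all other degrees. On any finite set of weight spaces, each component $\mathcal C_w\to\mathcal C_{w'}$ of $\partial$ is a linear combination of monomials in the $e_{j,m}$.*

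*Proof.* We use the quantum BGG resolution [HK]: for dominant integral $\lambda$, the module $L(\lambda)$ has a resolution with terms $\bigoplus_{|w|=i}M_{w\cdot\lambda}$. In particular $\mathrm{Tor}_i^{U^-}(\mathbb C,L(\mu))$ has exactly the weights $y\cdot\mu$ with $|y|=i$, each with multiplicity one.

*Step 1.* Tensoring the resolution with $L$ gives a free $U^-$-resolution of $X=L\otimes L(\lambda)$. The modes act on it by chain maps. After applying $H$, it computes $\mathrm{Tor}^{U^-}(\mathbb C,X)$.

Fix $y\in W$ and keep only the weights $y\cdot\mu+n\delta$. Since $X$ is completely reducible, the homology of this part is $\mathcal M_{\lambda,\mu}$, placed in degree $|y|$. This identification is compatible with the modes.

The Verma module $M_{yw\cdot\lambda}$ contributes $\bigoplus_nL_{y(\mu+n\delta-w\cdot\lambda)}$. Transport it by $\mathsf B_y^{-1}$ and use (4.2). We obtain a complex on $\bigoplus_w\mathcal C_w$ in which $\mathcal C_w$ has degree $|yw|-|y|$ and the currents act by $\mathsf T^y(w\cdot\lambda)$. Its homology is $\mathcal M_{\lambda,\mu}$ in degree $0$.

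*Step 2.* Fix $N$ and truncate to $n\ge-N$. The weights of $L$ have norm bounded above, while
$$|\mu+n\delta-w\cdot\lambda|^2=\text{const}+2nk-2\big(\mu+\rho,\,w(\lambda+\rho)\big).$$
The last term tends to $+\infty$ with $|w|$. So the truncation is finite dimensional. Take $y=t_\omega$ with $\omega\gg0$. On the truncation the degrees are then $|w|_\infty$, and by (4.3) the currents are $\mathsf T^\infty(w\cdot\lambda)$.

Let $\nu$ be one of the finitely many weights occurring. Let $\beta$ have degree $\ge0$, with $\bar\beta$ a nonzero sum of positive roots. Then
$$t_\omega^{-1}(t_\omega\nu+\beta)=\nu+\beta+(\bar\beta,\omega)\delta,$$
which is not a weight of $L$ for $\omega\gg0$. So the weights $t_\omega\nu$ satisfy both hypotheses of Proposition 6.1. The components of the differential are therefore combinations of monomials in the $e_{j,m}$. Conjugation by $\mathsf B_\omega^{-1}$ preserves this property, since it sends $e_{j,m}$ to $\pm e_{j,m+(\alpha_j,\omega)}$. This proves the theorem on each truncation.

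*Step 3.* Let $\mathcal X_N$ be the set of pairs $(\partial,\iota)$ on the $N$-th truncation. Here $\partial$ has the required properties, and $\iota:\mathcal C_0\to\mathcal M_{\lambda,\mu}$ is a graded linear map inducing an isomorphism on homology compatible with the modes. By Step 2, $\mathcal X_N$ is a nonempty constructible subset of a finite dimensional vector space. Restriction maps $\mathcal X_{N+1}$ to $\mathcal X_N$.

Over $\mathbb C$, a countable decreasing chain of nonempty constructible sets has nonempty intersection. Apply this to the images of the $\mathcal X_{N'}$ in $\mathcal X_N$, and then inductively to the fibres. This produces a point of $\varprojlim\mathcal X_N$, which is the required complex. ∎

**Corollary 6.3.** *Let $A\in\mathcal W$ have degree zero, and let $d$ act by $n$ on the $n$-th summand. Then, as formal series in $x$,*
$$\mathrm{tr}_{\mathcal M_{\lambda,\mu}}(x^{-d}A)=\sum_{w\in W}(-1)^{|w|}\,\mathrm{tr}_{\mathcal C_w}(x^{-d}A).$$

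## Appendix A. The Drinfeld Coproduct

We prove Proposition 4.1. Write $\mathcal F_\omega=\mathcal F_{t_\omega}$. For dominant $\omega,\omega'$,
$$\mathcal F_{\omega+\omega'}=(\mathsf B_\omega^{-1}\otimes\mathsf B_\omega^{-1})(\mathcal F_{\omega'})\cdot\mathcal F_\omega .$$
The factors of $\mathcal F_\omega$ belong to the roots $\alpha+n\delta$ with $\alpha>0$ and $0\le n<(\alpha,\omega)$. This gives the convergence and the degree estimate.

Since $\Gamma$ is the limit of $(\mathsf B_\omega^{-1}\otimes\mathsf B_\omega^{-1})\Delta\mathsf B_\omega$, we have $\Gamma\mathsf B_\omega=(\mathsf B_\omega\otimes\mathsf B_\omega)\Gamma$. The product formula also shows that the part of $\mathcal F$ with $\bar\beta=\alpha_j$ is
$$\mathcal F_{(j)}=(q_j-q_j^{-1})\sum_{n\ge0}x^-_{j,-n}\otimes x^+_{j,n}.$$

Let $\beta$ be a weight of the second factor in $\Gamma(E_j)$ or $\Gamma(F_j)$. Then $\deg\beta\ge0$. For $i\ne j$, invariance under all powers of $\mathsf B_{\omega_i}$ forces $(\bar\beta,\omega_i)=0$.

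For $n\ge1$ we have $x^+_{j,-n}\in U^-$ and $x^-_{j,n}\in U^+$, up to Cartan factors. So their second factors under $\Gamma$ have degree at least $-n$ and at least $0$, respectively. Applying $\mathsf B_{\omega_j}^n$ for all $n\geq1$ gives $(\bar\beta,\omega_j)\le1$ for $E_j$ and $(\bar\beta,\omega_j)\le0$ for $F_j$. Hence only $\mathcal F_{(j)}$ contributes, and (2.1) gives
$$\begin{aligned}
\Gamma E_j&=\Delta E_j+[\mathcal F_{(j)},E_j\otimes1]=E_j\otimes1+\sum_{n\ge0}\varphi_{j,-n}\otimes x^+_{j,n},\\
\Gamma F_j&=\Delta F_j+[\mathcal F_{(j)},1\otimes F_j]=1\otimes F_j+\sum_{n\ge0}x^-_{j,-n}\otimes C^n\psi_{j,n}.
\end{aligned}$$
Applying powers of $\mathsf B_{\omega_j}$ yields the formulas for $x_j^\pm(z)$. Their commutator gives
$$\Gamma\psi_j(z)=\psi_j(C_2z)\otimes\psi_j(z),\qquad \Gamma\varphi_j(z)=\varphi_j(C_2^{-1}z)\otimes\varphi_j(z),$$
which is the formula for $a_{j,n}$. ∎

## Appendix B. Existence of Vertex Operators

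We prove Lemma 2.2. Let $L=L(\Lambda)$ and let $Y$ be fundamental. By [Ka1], $Y$ has a global basis and $Y_{\rm aff}$ is an extremal weight module $V(\varpi)$.

By [Ka2, Theorem 3.3] there is a homomorphism
$$L(\Lambda)\otimes V(\varpi)\supset U(v_\Lambda\otimes v_\varpi)\longrightarrow V(\Lambda+\varpi),\qquad v_\Lambda\otimes v_\varpi\mapsto v_{\Lambda+\varpi},$$
compatible with global bases. The target has positive level, so it is a highest weight module. Hence the tensor product crystal has a highest weight element. This means that the crystal of $Y$ contains an element $b$ with $\varepsilon_i(b)\le n_i:=(\Lambda,\alpha_i^\vee)$ for all $i$.

The space $F_i^nY$ is spanned by the global basis vectors with $\varepsilon_i\ge n$. Therefore
$$H(L\otimes Y)=Y\Big/\sum_iF_i^{n_i+1}Y\ne0 .$$
As in [DJO], a nonzero weight functional on this space gives a nonzero $U$-map $L\otimes Y\to\widehat L'$ with $L'$ simple and integrable. Duals of fundamental modules are fundamental, so we obtain $\Phi$ for every fundamental $Z$.

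Transpose $\Phi$ with the contragredient anti-involution, which respects $\Delta$. The contragredient of $Z$ is some $Z_a$, and spectral parameters are changed by conjugating with $a^{-d}$. We get a nonzero map $L'\otimes Z\to\widehat L$. Composing with $\sigma$ gives $\Psi$.

For a tensor product, compose these maps along one chain of integrable modules. The composites are nonzero iterated Laurent series in the spectral parameters, as in Proposition 4.5. By Lemma 2.1, nonzero intertwiners exist for all values of the parameters. For generic values the tensor product is simple and independent of the order of its factors [Ka1]. ∎
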